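\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Directed Steiner tree packing by rerouting trails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph and let $r\in S\subseteq V(D)$. An $(S,r)$-tree is an out-tree of $D$ that has root $r$ and covers $S$. The main theorem of Sun and Yeo's paper on directed Steiner tree packing says that an Eulerian digraph has $\ell$ arc-disjoint $(S,r)$-trees exactly when it has $\ell$ arc-disjoint paths from $r$ to each other vertex of $S$. They deduce it from a packing theorem of Bang-Jensen, Frank and Jackson, which in turn rests on a splitting-off theorem.

We give a short direct proof, in which the vertices of $S$ are inserted one at a time by rerouting trails. The proof involves no cuts and no submodularity, and it uses neither Menger's theorem nor Edmonds' branching theorem. We also give short proofs of the rest of Sun and Yeo's complexity classification, including the NP-completeness of 2-linkage in Eulerian digraphs.
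\end{abstract}

\section{Introduction}\label{sec:intro}

Our notation for digraphs follows \cite{BG}. Let $D$ be a digraph, let $S\subseteq V(D)$ be a set of $k\ge 2$ {\em terminals}, and let $r\in S$. An {\em $(S,r)$-tree} is an out-tree of $D$ with root $r$ that contains every terminal. Arc-disjoint $(S,r)$-trees are {\em internally disjoint} if no vertex outside $S$ lies in two of them. We write $\lambda_{S,r}(D)$ for the largest size of an arc-disjoint family of $(S,r)$-trees, and $\kappa_{S,r}(D)$ for the largest size of an internally disjoint family. The largest size of a family of arc-disjoint $(x,y)$-paths is $\lambda_D(x,y)$.

Cheriyan and Salavatipour \cite{CS} showed that both packing problems are NP-hard already for three terminals and two trees. Sun and Yeo \cite{SY} then obtained the complete classification in Table~1. In the table, a fixed $k$ is any integer $k\ge3$, and a fixed $\ell$ is any integer $\ell\ge2$.

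\begin{center}
\begin{tabular}{|l|c||c|c|}\hline
\multicolumn{4}{|c|}{Table 1: Packing $\ell$ trees on $k$ terminals}\\ \hline
Digraphs & Question & $k$ and $\ell$ fixed & $k$, $\ell$ or both in the input\\ \hline\hline
General & $\lambda_{S,r}(D)\ge\ell$? & NP-complete & NP-complete\\ \hline
General & $\kappa_{S,r}(D)\ge\ell$? & NP-complete & NP-complete\\ \hline
Eulerian & $\lambda_{S,r}(D)\ge\ell$? & Polynomial & Polynomial\\ \hline
Eulerian & $\kappa_{S,r}(D)\ge\ell$? & NP-complete & NP-complete\\ \hline
Symmetric & $\lambda_{S,r}(D)\ge\ell$? & Polynomial & Polynomial\\ \hline
Symmetric & $\kappa_{S,r}(D)\ge\ell$? & Polynomial & NP-complete\\ \hline
\end{tabular}
\end{center}

The polynomial entries for $\lambda_{S,r}$ come from their main theorem.

\begin{thm}\label{main}{\rm\cite[Theorem 1.1]{SY}}
Let $D$ be an Eulerian digraph and let $r\in S\subseteq V(D)$. Then $D$ has $\ell$ arc-disjoint $(S,r)$-trees if and only if $\lambda_D(r,s)\ge\ell$ for every $s\in S\setminus\{r\}$.
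\end{thm}

In \cite{SY} this is obtained as a special case of a theorem of Bang-Jensen, Frank and Jackson \cite{BFJ}, so the work lies in the proof of that theorem. There one removes vertices by the splitting-off theorem of Frank \cite{Frank} and Jackson \cite{Jackson}, packs trees in the smaller digraph, and undoes the splittings. The difficult part is the splitting-off theorem. A splitting must preserve the connectivity of all remaining vertices at once, and it is found by uncrossing tight cuts. The later weighted versions in \cite{PS,BKN} follow the same plan. For fast algorithms on this topic, see \cite{CH,BHKP}.

We work in the opposite direction. Starting from $r$ alone, we build a multigraph on the terminals whose arcs stand for arc-disjoint trails of $D$. To insert a terminal $s$, we reroute $\ell$ of the trails through $s$. Since every trail keeps its ends, nothing has to be checked for the earlier terminals. Since $D$ itself is never changed, nothing has to be checked for the later ones. In this way the splitting-off theorem and its cut inequalities are replaced by one exchange of trails. Apart from that exchange, we only need to decompose a balanced digraph into cycles.

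The individual steps have precedents. The exchange in Lemma~\ref{reroute} is of the kind used for Pym's linkage theorem \cite{Pym,DT}, and by Conforti, Hassin and Ravi \cite{CHR} to combine two systems of paths. Pinching is the operation in Mader's construction of $\ell$-arc-strong digraphs \cite{Mader}. Lemma~\ref{pinch} is the known way to undo splittings in a packing of trees \cite{BFJ,PS}; see also \cite{FSWZ}. Our contribution is to obtain the pinchings directly from the paths in the hypothesis.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}. Sections~\ref{sec:hard} and~\ref{sec:sym} are independent of it and prove the remaining entries of Table~1. They quote only classical NP-complete problems and the disjoint paths algorithm of Robertson and Seymour.

\paragraph{Additional Terminology and Notation.}
Digraphs have no loops or parallel arcs, while {\em multigraphs} are directed and may have both. A multigraph is {\em balanced} if $d^+(v)=d^-(v)$ for every vertex $v$, and {\em Eulerian} if it is also connected. The arcs of a balanced multigraph can be partitioned into cycles, by removing one cycle at a time. A {\em symmetric} digraph is a digraph $\overleftrightarrow{G}$ obtained from a graph $G$ by turning each edge into a 2-cycle; it is balanced. A {\em trail} is a directed walk with no repeated arc, and it may have length zero. An {\em out-branching} is a spanning out-tree.

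\section{Proof of Theorem~\ref{main} (Eulerian digraphs)}\label{sec:main}

Let $H$ be a multigraph with $V(H)\subseteq V(D)$. An {\em immersion} of $H$ in $D$ is a family of arc-disjoint trails of $D$, indexed by the arcs of $H$, in which the trail of an arc $ab$ goes from $a$ to $b$. The trails may pass through any vertices. To {\em pinch} arcs $a_1b_1,\dots,a_\ell b_\ell$ of $H$ at a new vertex $s$ is to replace each $a_ib_i$ by two arcs $a_is$ and $sb_i$. Pinching preserves the degrees of the old vertices, and it keeps a balanced multigraph balanced.

\begin{lem}\label{reroute}
Let $H$ be a balanced multigraph immersed in a balanced digraph $D$. Let $r\in V(H)$ and $s\in V(D)\setminus V(H)$ satisfy $d^+_H(r)\ge\ell$ and $\lambda_D(r,s)\ge\ell$. Then some $\ell$ arcs of $H$ can be pinched at $s$ so that the result has an immersion in $D$.
\end{lem}

\begin{pf}
Let $\mathcal P$ be the immersion of $H$. A {\em diversion} consists of $\ell$ members $P_1,\dots,P_\ell$ of $\mathcal P$, belonging to different arcs of $H$, and arc-disjoint trails $Q_1,\dots,Q_\ell$ ending at $s$, where $Q_i$ is an initial part of $P_i$ followed by a trail $L_i$. A diversion exists: take $\ell$ members of $\mathcal P$ starting at $r$, initial parts of length zero, and $\ell$ arc-disjoint $(r,s)$-paths. Choose a diversion in which the total length of $L_1,\dots,L_\ell$ is minimum. Let $\mathcal P'$ consist of the members of $\mathcal P$ other than $P_1,\dots,P_\ell$.

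We claim that no $P\in\mathcal P'$ has an arc in $Q_1\cup\dots\cup Q_\ell$. Otherwise let $e$ be the first such arc of $P$, say $e\in A(Q_i)$. As $P$ and $P_i$ are arc-disjoint, $e$ lies in $L_i$. Replace $P_i$ by $P$, and replace $Q_i$ by the trail that follows $P$ up to and including $e$ and then follows the rest of $L_i$. No arc of $P$ before $e$ lies in any $Q_j$, so this is again a diversion. Its trail $L_i$ is shorter, a contradiction.

Let $P_i$ go from $a_i$ to $b_i$, so that $Q_i$ goes from $a_i$ to $s$. It remains to return from $s$ to each $b_i$. Let $F$ be the set of arcs of $D$ that lie in no $Q_i$ and in no member of $\mathcal P'$. For a set $B$ of arcs, let $\partial B$ be the vector $(d^+_B(v)-d^-_B(v))_{v\in V(D)}$. An $(a,b)$-trail $P$ has $\partial P=\chi_a-\chi_b$, where $\chi_v$ is the unit vector of $v$. Since $D$ and $H$ are balanced, $\partial A(D)=0$ and $\sum_{P\in\mathcal P}\partial P=0$. Hence, by the claim,
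\[
\partial F=-\sum_{P\in\mathcal P'}\partial P-\sum_{i=1}^{\ell}\partial Q_i
=\sum_{i=1}^{\ell}(\partial P_i-\partial Q_i)
=\sum_{i=1}^{\ell}(\chi_s-\chi_{b_i}).
\]
So $F$ together with $\ell$ auxiliary arcs $b_1s,\dots,b_\ell s$ is balanced, and we partition it into cycles. A cycle enters $s$ at most once, so the auxiliary arcs lie in different cycles. Deleting them from these cycles leaves arc-disjoint paths $R_1,\dots,R_\ell$ in $F$, with $R_i$ going from $s$ to $b_i$. Now $\mathcal P'$, the trails $Q_i$ and the paths $R_i$ form the required immersion.
\end{pf}

\begin{lem}\label{pinch}
If a multigraph $H$ has $\ell$ arc-disjoint out-branchings rooted at $r$, then so does every multigraph obtained by pinching $\ell$ arcs of $H$ at a new vertex $s$.
\end{lem}

\begin{pf}
In each branching, replace every pinched arc by its two new arcs. The root still reaches all of $V(H)$, so we can select $\ell$ arc-disjoint out-trees rooted at $r$, each containing $V(H)$. If $p$ of them contain $s$, then exactly $p$ of the $\ell$ arcs entering $s$ are used. Add one of the other $\ell-p$ arcs to each tree that misses $s$.
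\end{pf}

\noindent{\bf Proof of Theorem~\ref{main}:}
The condition is necessary, because every $(S,r)$-tree contains an $(r,s)$-path for each $s\in S\setminus\{r\}$.

For sufficiency, begin with the multigraph consisting of $r$ and $\ell$ loops. It is balanced, it is immersed in $D$ by trails of length zero, and it has $\ell$ out-branchings with no arcs. Insert the other terminals one at a time by Lemma~\ref{reroute}. This yields a multigraph on $S$ immersed in $D$, which has $\ell$ arc-disjoint out-branchings rooted at $r$ by Lemma~\ref{pinch}. Replacing their arcs by the corresponding trails gives $\ell$ arc-disjoint subdigraphs of $D$. In each of them $r$ reaches all of $S$, so each contains an $(S,r)$-tree.
\hfill$\Box$\par\medskip

The proof only needs $D$ to be balanced, so it covers all symmetric digraphs too. Each $\lambda_D(r,s)$ is the value of a maximum flow, and the polynomial entries for $\lambda_{S,r}$ in Table~1 follow.

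\section{NP-complete entries of Table~1 (general and Eulerian digraphs)}\label{sec:hard}

All problems in Table~1 are in NP, with the trees as a certificate. Hardness for fixed parameters implies hardness when they belong to the input. Our reductions in this section start from the following theorem.

\begin{thm}\label{FHW}{\rm\cite{FHW}}
Given a digraph $G$ and distinct vertices $x_1,x_2,y_1,y_2$, it is NP-complete to decide whether $G$ has an $(x_1,y_1)$-path and an $(x_2,y_2)$-path that are vertex-disjoint (the 2-linkage problem). The same holds for arc-disjoint paths.
\end{thm}

We may assume that $G$ has no isolated vertices and that $x_1$ and $x_2$ have in-degree zero. To arrange this, attach a pendant arc into each $x_i$ and out of each $y_i$, use the four new vertices as the ends, and delete isolated vertices.

Sun and Yeo prove the Eulerian case of 2-linkage by modifying the switch gadgets inside the proof of Theorem~\ref{FHW}. The next lemma makes this unnecessary.

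\begin{lem}\label{close}
Let $D$ be a digraph without isolated vertices, and let $x,y$ be distinct vertices of $D$. Form $D^*$ by adding, for each arc $ab$ of $D$, three new vertices $u,v,w$ and the trail $b\,u\,x\,v\,y\,w\,a$. Then $D^*$ is an Eulerian digraph. Moreover, a path of $D^*$ with both ends in $V(D)$ lies in $D$ if it starts at $x$ and avoids $y$, or if it ends at $y$ and avoids $x$.
\end{lem}

\begin{pf}
Each arc of $D$ and its added trail form a closed trail through $x$. These closed trails partition $A(D^*)$ and cover $V(D^*)$, so $D^*$ is Eulerian. A path that passes through a new vertex must enter $x$, or contain both $x$ and $y$, or leave $y$. The paths in the statement do none of these.
\end{pf}

Applying the lemma to $G$ with $x=x_1$ and $y=y_2$ shows that every 2-linkage in $G^*$ lies in $G$. This proves the following.

\begin{cor}{\rm\cite{SY}}
It is NP-complete to solve the 2-linkage problem in Eulerian digraphs.
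\end{cor}

A single gadget, adapted from \cite{CS,SY}, now gives three rows of Table~1.

\begin{thm}\label{hard}
Fix $k\ge3$ and $\ell\ge2$. Deciding whether $\lambda_{S,r}\ge\ell$ is NP-complete for general digraphs. Deciding whether $\kappa_{S,r}\ge\ell$ is NP-complete for Eulerian digraphs, and hence for general digraphs.
\end{thm}

\begin{pf}
Add to $G$ a set $S=\{r,s_1,\dots,s_{k-1}\}$ and a set $Z$ of $\ell-2$ further vertices. Add arcs out of $r$ and into each $s_j$ so that
\[
\begin{gathered}
N^+(r)=Z\cup\{x_1,x_2\},\qquad N^-(s_1)=Z\cup\{y_1,x_2\},\\
N^-(s_j)=Z\cup\{x_1,y_2\}\quad(2\le j\le k-1).
\end{gathered}
\]
Call the result $D$, and form $D^*$ with $x=x_1$ and $y=y_2$. In $D$ the vertex $r$ is a source and each $s_j$ is a sink. Therefore the displayed neighbourhoods are the same in $D^*$, and every $(x_i,y_i)$-path of $D$ lies in $G$. We show that $\lambda_{S,r}(D)\ge\ell$ if and only if $G$ has the two arc-disjoint paths, and that $\kappa_{S,r}(D^*)\ge\ell$ if and only if $G$ has the two vertex-disjoint paths.

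Suppose the paths exist. Extend the $(x_1,y_1)$-path by $rx_1$, $y_1s_1$ and all $x_1s_j$ with $j\ge2$. Extend the $(x_2,y_2)$-path by $rx_2$, $x_2s_1$ and all $y_2s_j$ with $j\ge2$. For each $z\in Z$ take $rz$ and all arcs $zs_j$. These are $\ell$ arc-disjoint $(S,r)$-trees of $D$, and they are internally disjoint if the paths are vertex-disjoint.

Conversely, take $\ell$ arc-disjoint $(S,r)$-trees in $D$, or $\ell$ internally disjoint ones in $D^*$. No vertex of $N^+(r)$ lies in two trees; in the first case this holds because it has in-degree one. Since $|N^+(r)|=\ell$, there are trees $T_1,T_2$ with $V(T_i)\cap N^+(r)=\{x_i\}$. To reach $s_i$, the tree $T_i$ must contain $y_i$, so it contains an $(x_i,y_i)$-path $P_i$. In the first case, $P_1$ and $P_2$ are arc-disjoint paths of $G$. In the second case, $P_1$ avoids $y_2$ and $P_2$ avoids $x_1$. By Lemma~\ref{close} they lie in $D$, and so in $G$. They therefore avoid $S$ and are vertex-disjoint.
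\end{pf}

\section{Symmetric digraphs}\label{sec:sym}

Only the last row of Table~1 remains. As in \cite{SY}, its polynomial entry comes from guessing the shape of the trees and applying the following theorem.

\begin{thm}\label{RS}{\rm\cite{RS}}
For each fixed $p$ there is a polynomial algorithm that, given a graph and $p$ pairs of vertices, finds vertex-disjoint paths joining the pairs or reports that there are none.
\end{thm}

\begin{thm}
For fixed $k$ and $\ell$, one can decide in polynomial time whether a symmetric digraph $D$ satisfies $\kappa_{S,r}(D)\ge\ell$.
\end{thm}

\begin{pf}
Suppose $T_1,\dots,T_\ell$ are internally disjoint $(S,r)$-trees. We may assume that all their leaves are terminals, so each has at most $k-2$ vertices of out-degree at least two. Let $W$ consist of $S$ and all these vertices. Then $T_i$ is a subdivision of an out-tree on $W\cap V(T_i)$, a set of at most $2k-2$ vertices. So $T_i$ consists of a set $F_i$ of at most $4k$ arcs with an end in $W$, and at most $2k$ paths in $D-W$, possibly of length zero. These paths, taken over all $i$, are vertex-disjoint. Replacing them by any vertex-disjoint paths of $D-W$ with the same ends gives another solution.

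We therefore try all $|V(D)|^{O(k\ell)}$ choices of $W$, the sets $F_i$, and the ends of the paths of each tree. For each choice we apply Theorem~\ref{RS} to the underlying graph of $D-W$. As $D$ is symmetric, the paths found can be directed as required. We accept if some choice produces $\ell$ internally disjoint $(S,r)$-trees.
\end{pf}

For the next entry, \cite{SY} uses an intermediate partition problem on tripartite graphs. We reduce directly from {\sc 3-Dimensional Matching} \cite{Karp}: given disjoint $q$-sets $A,B,C$ and a set $M\subseteq A\times B\times C$, does $M$ contain $q$ disjoint triples?

\begin{thm}
For fixed $k\ge3$, with $\ell$ in the input, deciding whether $\kappa_{S,r}(D)\ge\ell$ is NP-complete for symmetric digraphs.
\end{thm}

\begin{pf}
Let $m_a$ be the number of triples containing $a\in A$; we may assume $m_a\ge1$. Take disjoint sets $Z_a$ of $m_a-1$ new vertices, and put $Z=\bigcup_a Z_a$, $\ell=|M|$ and $S=\{r,s_1,\dots,s_{k-1}\}$. Define a graph $G$ on $M\cup B\cup C\cup Z\cup S$ as follows. Join each $(a,b,c)\in M$ to $b$, to $c$ and to all of $Z_a$, and let
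\[
N(r)=M,\qquad N(s_1)=B\cup Z,\qquad N(s_j)=C\cup Z\quad(j\ge2).
\]
Each of these neighbourhoods has size $\ell$. Let $D=\overleftrightarrow{G}$.

Suppose $M$ contains $q$ disjoint triples. Each of them, say $t=(a,b,c)$, gives an $(S,r)$-tree on $S\cup\{t,b,c\}$. For each $a$, pair the other $m_a-1$ triples containing $a$ with the vertices of $Z_a$. Each pair $t,z$ gives an $(S,r)$-tree on $S\cup\{t,z\}$. These $\ell$ trees are internally disjoint.

Conversely, take $\ell$ internally disjoint $(S,r)$-trees. Each tree $T$ contains exactly one vertex from each of $M$, $B\cup Z$ and $C\cup Z$, and all these vertices are used. Every terminal thus has degree one in $T$, so $T-S$ is connected. If $t=(a,b,c)$ is the triple in $T$, it follows that $V(T)\setminus S$ is either $\{t,b,c\}$ or $\{t,z\}$ with $z\in Z_a$. For each $a$, exactly $m_a-1$ triples containing $a$ occur in trees of the second kind, so exactly one occurs in a tree of the first kind. The trees of the first kind therefore give $q$ disjoint triples.
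\end{pf}

The last reduction is that of \cite{SY}, and we include it for completeness. It starts from the NP-complete problem of 2-colouring the vertices of a hypergraph so that no edge is monochromatic \cite{Lovasz}.

\begin{thm}
For fixed $\ell\ge2$, with $k$ in the input, deciding whether $\kappa_{S,r}(D)\ge\ell$ is NP-complete for symmetric digraphs.
\end{thm}

\begin{pf}
Given a hypergraph $(V,E)$, let $S=\{r\}\cup E$ and let $Z$ be a set of $\ell-2$ new vertices. Let $G$ be the bipartite graph with $N(r)=V\cup Z$ and $N(e)=e\cup Z$ for $e\in E$, and let $D=\overleftrightarrow{G}$. Given a proper colouring, the two colour classes and the single vertices of $Z$ are $\ell$ disjoint sets, each of which spans an $(S,r)$-tree together with $S$. These trees are internally disjoint. Conversely, among $\ell$ internally disjoint $(S,r)$-trees there are two that avoid $Z$, and each of the two contains a vertex of every $e\in E$. Colour the vertices of $V$ in the first tree red and the rest of $V$ blue.
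\end{pf}

\section{Discussions}

The proof of Theorem~\ref{main} finds the trees in polynomial time. In Lemma~\ref{reroute} a minimum diversion is not needed. It is enough to repeat the exchange while it applies, which happens at most $|A(D)|$ times.

The same proof gives the stronger statement that Sun and Yeo take from \cite{BFJ}, namely \cite[Corollary 4.2]{SY}. Put $\ell_r=\ell$ and $\ell_x=\min\{\ell,\lambda_D(r,x)\}$ for $x\ne r$. The statement is that an Eulerian digraph has $\ell$ arc-disjoint out-trees rooted at $r$ such that every vertex $x$ lies in at least $\ell_x$ of them. To see this, insert the vertices in non-increasing order of $\ell_x$, pinching $\ell_s$ arcs at $s$ by Lemma~\ref{reroute}. Carry the trees over as in Lemma~\ref{pinch}, without losing any vertices. While $s$ lies in fewer than $\ell_s$ trees, some arc $as$ is unused. Since $\ell_a\ge\ell_s$, some tree contains $a$ but not $s$, and we add $as$ to it. At the end, replace arcs by trails as before.

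The full theorem of \cite{BFJ} also allows certain unbalanced digraphs, and it contains Edmonds' branching theorem \cite{Edmonds}. We do not prove that extension, which is not needed in \cite{SY}. Our argument uses balance in one place, to find the return paths in Lemma~\ref{reroute}.

\end{document}
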